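\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fr{\mathfrak{r}}
\newcommand\fs{\mathfrak{s}}
\newcommand\Aff{{\rm Aff}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Bim{{\rm Bim}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
\newcommand\id{{\rm id}}
\newcommand\Int{{\rm Int}}
\newcommand\Ker{{\rm Ker}}
\newcommand\Lie{{\rm Lie}}
\newcommand\Out{{\rm Out}}
\newcommand\Rad{{\rm Rad}}
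\newcommand\SL{{\rm SL}}

\numberwithin{equation}{section}

\title[Jordan property of almost homogeneous manifolds]
{The Jordan property for almost homogeneous compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold on which a complex Lie group
has an open orbit. Without any K\"ahler assumption, we prove that
every torsion subgroup of $\Aut(X)$ has an abelian subgroup of
uniformly bounded index, and that $\Aut(X)$ satisfies the Tits
alternative. For this class of manifolds, which contains all compact
homogeneous ones, this answers a question of Meng, Perroni and Zhang
and proves a conjecture of Jia. The statement on torsion subgroups
extends to the stabilizer of $X$ in the automorphism group of any
ambient complex manifold.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

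Let $X$ be a compact complex variety, that is, a reduced and
irreducible compact complex space. Its biholomorphisms form a complex
Lie group $\Aut(X)$ (see \cite[\S 2.3]{Akh}); we write $\Aut^0(X)$ for
the neutral component and $\pi_0 \, \Aut(X)$ for the group of
components. A group is called \emph{Jordan} (resp.~\emph{T-Jordan}) if
there is a constant $J$ such that each of its finite (resp.~torsion)
subgroups has an abelian subgroup of index at most $J$. It satisfies
the \emph{Tits alternative} if each of its subgroups is virtually
solvable or contains a non-abelian free group. Connected Lie groups
have all three properties (see \cite{Lee, Pop, Tits}), and hence so
does $\Aut^0(X)$.

Whether the full group $\Aut(X)$ is always Jordan is an open problem,
raised by Meng, Perroni and Zhang in \cite[\S 1]{MPZ}; Jia conjectured
that it is always T-Jordan (see \cite[Conj.~1.3]{Jia}). The Jordan
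property is known when $X$ is projective \cite{MZ}, K\"ahler
\cite{Kim}, or in Fujiki's class $\mathcal{C}$ \cite{MPZ}. In these
cases, the T-Jordan property and the Tits alternative hold as well
(see \cite[\S 1]{Jia} and its references). The proofs rest on the
theorem of Fujiki and Lieberman, which controls $\pi_0 \, \Aut(X)$
through its action on K\"ahler classes.

Outside of class $\mathcal{C}$, no such control is available. The
Jordan property has been obtained for surfaces \cite{PS}, Hopf
manifolds \cite{Sav}, manifolds with non-zero Euler characteristic
\cite{MiR19}, parallelizable manifolds \cite{Gol}, and a few other
classes; see the survey \cite[\S 7]{LMZ}. Topology alone cannot decide
the problem, even for homogeneous manifolds: the product of an elliptic
curve with $\bP^1$ has a non-Jordan diffeomorphism group \cite{CPS}.

We solve the problem for \emph{almost homogeneous} varieties, meaning
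that $\Aut^0(X)$ has an open orbit.

\begin{thm}\label{thm:main}
Let $X$ be an almost homogeneous compact complex variety. Then
$\Aut(X)$ is T-Jordan and satisfies the Tits alternative. If every
meromorphic function on $X$ is constant, then the same holds for the
group $\Bim(X)$ of bimeromorphic transformations.
\end{thm}

The closest earlier result is due to Golota \cite{Gol}, who proved the
Jordan property for $X = G/H$, where $H$ is a cocompact lattice in
a complex Lie group $G$. He bounds the finite subgroups of $\Out(H)$ by
means of the rigidity theorems of Mostow and Weil. For a general almost
homogeneous variety, the isotropy group of the open orbit may be
neither discrete, nor cocompact, nor rigid. For example, Guillot
\cite{Gui} constructed equivariant compactifications of $\SL_2(\bC)/H$
for convex cocompact Kleinian groups $H$, and these include free groups
and surface groups.

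We derive Theorem \ref{thm:main} from a result on the open orbit. Let
$G$ be a simply connected complex Lie group acting holomorphically on
$X$, with discrete kernel and with an open orbit $\Omega = G/H$. The
\emph{affine transformations} of $\Omega$ are the maps
$gH \mapsto a \, n(g) H$, where $a \in G$ and $n$ is an automorphism of
$G$ such that $n(H) = H$. They form a Lie group $\Aff(\Omega)$, which
contains $\Aut(X)$ when $G$ is the universal cover of $\Aut^0(X)$. We
say that a group is \emph{polylinear} if it has a finite subnormal
series in which every quotient embeds into some $\GL_m(k)$, where $k$
is a finitely generated subfield of $\bC$.

\begin{thm}\label{thm:aff}
For $X$, $G$ and $\Omega$ as above, the group $\pi_0 \, \Aff(\Omega)$
is polylinear. In particular, its torsion subgroups are finite, of
bounded order.
\end{thm}

This fails for arbitrary homogeneous spaces, even when $H$ is discrete
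and finitely generated (Remark \ref{rem:aff}). The compactification $X$
enters through the incidence variety of fixed points, which is proper
over a power of $G$. Local finiteness of its irreducible components
yields a finiteness property for conjugacy classes in $\pi_0(H)$
(Lemma \ref{lem:fix}), and this takes the place of rigidity.

Our last result applies to manifolds which need not be compact, nor
carry any vector field.

\begin{thm}\label{thm:sub}
Let $Y$ be a connected complex manifold, and $Z \subset Y$ a compact
subvariety whose normalization is almost homogeneous. Then the group
$\Aut(Y,Z)$ of automorphisms of $Y$ which stabilize $Z$ is T-Jordan.
\end{thm}

For $Z$ in class $\mathcal{C}$, the Jordan property of $\Aut(Y,Z)$ is
\cite[Thm.~1.1]{MPZ}. As in that article, we linearize finite group
actions along $Z$. We then use Theorem \ref{thm:aff} to restrict the
resulting vector bundles to an orbit of a compact torus.

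The general problem remains open. Moreover, we do not know whether
$\pi_0 \, \Aut(X)$ itself is polylinear for every almost homogeneous
$X$. This holds when the complement of the open orbit has codimension
at least $2$ in a manifold $X$, in particular for homogeneous manifolds
(Remark \ref{rem:aff}).

\section{Preliminary results}
\label{sec:prel}

The neutral component of a Lie group or algebraic group $L$ is denoted
by $L^0$, and $\pi_0(L) := L/L^0$. Simply connected groups are assumed
to be connected. Algebraic groups are linear and defined over $\bC$; we
use \cite{Bor} as a general reference for them, and denote the Zariski
closure of a subgroup $E$ by $\overline{E}$. Conjugation by $g$ is
denoted by $\Int(g)$.

The class of polylinear groups is stable under taking subgroups and
extensions. It contains the finite groups and the cyclic groups, and
hence all virtually polycyclic groups.

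\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item[{\rm (i)}] The torsion subgroups of a polylinear group are
finite, of bounded order.
\item[{\rm (ii)}] Let $L$ be a Lie group such that $\pi_0(L)$ is
polylinear. Then $L$ is T-Jordan and satisfies the Tits alternative.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The assertion is stable under extensions, so it is enough to treat
$\GL_m(k)$, where $k$ is finitely generated. Its torsion subgroups are
locally finite by Schur's theorem, and its finite subgroups have
bounded order (see \cite[Thm.~5 and \S 4.3]{Ser}).

(ii) The group $L^0$ is T-Jordan by \cite{Lee}; in view of (i), so is
$L$. Next, linear groups in characteristic $0$ satisfy the Tits
alternative by \cite{Tits}, and this property is stable under
extensions (see \cite[\S 2]{Jia}). Thus, it holds for $\pi_0(L)$. It
also holds for $L^0$, since the adjoint representation has a central
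kernel. Hence it holds for $L$.
\end{proof}

\begin{lemma}\label{lem:solv}
Let $E$ be a closed complex subgroup of a connected complex Lie group.
If $\pi_0(E)$ is virtually solvable, then it is virtually polycyclic.
\end{lemma}

\begin{proof}
We may assume that $\pi_0(E)$ is solvable. Let $\fb$ be a maximal
solvable subalgebra of $\Lie(E)$, and $E'$ its normalizer in $E$. Since
all such subalgebras are conjugate under $E^0$, we have $E = E^0 E'$.
The group $E' \cap E^0$ is solvable, as it is the preimage of a Borel
subgroup of $E^0/\Rad(E^0)$. So $E'$ is a closed solvable subgroup of
a connected Lie group. Every such subgroup is compactly generated, by
the main theorem of \cite{HN}. Thus, $\pi_0(E)$ is finitely generated.
The same argument applies to the open subgroups of $E$; hence all
subgroups of the solvable group $\pi_0(E)$ are finitely generated.
\end{proof}

For a simply connected complex Lie group $G$ with Lie algebra $\fg$, we
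identify the group $\Aut(G)$ of holomorphic group automorphisms with
the algebraic group $\Aut(\fg)$. We will need an equivariant form of
Ado's theorem. The construction by enveloping algebras is classical; we
give the details.

\begin{lemma}\label{lem:ado}
Let $G$ be a simply connected complex Lie group. There exist
a finite-dimensional associative algebra $W$, an algebraic action of
$\Aut(G)$ on $W$ by algebra automorphisms, and an injective holomorphic
homomorphism $G \to W^{\times}$ which is $\Aut(G)$-equivariant.
\end{lemma}

\begin{proof}
Denote by $\fr$ the radical of $\fg$, and by $\fn$ its largest
nilpotent ideal. Every derivation of $\fg$ sends $\fr$ to $\fn$, and
there is a faithful finite-dimensional $\fg$-module $V_1$ on which
$\fn$ acts by nilpotent operators (see \cite[\S 5.5, \S 7.3]{Bou}).
Let $V_2$ be a faithful module of the semi-simple group $G/\Rad(G)$,
and $V_3$ a faithful unipotent module of the vector group $G/[G,G]$.
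Then $\fn$ acts on $V := V_1 \oplus V_2 \oplus V_3$ by nilpotent
operators. The kernel of the action of $G$ on $V$ is contained in
$\Rad(G) \cap [G,G]$. By the Levi decomposition, this is the connected
nilpotent group with Lie algebra $[\fg,\fr] \subset \fn$. Its elements
are of the form $\exp(\xi)$ with $\xi \in \fn$, and such an element
acts trivially on $V_1$ only if $\xi = 0$. So $G$ acts faithfully
on $V$.

Let $I$ be the ideal of the enveloping algebra $U(\fg)$ which
annihilates all simple subquotients of $V$. It has finite codimension
and contains $\fn$. A derivation of $\fg$ induces a derivation of the
reductive algebra $\fg/\fn$ which vanishes on the center $\fr/\fn$, and
hence is inner. Therefore, $I$ is stable under $\Aut(\fg)^0$. The
intersection $I'$ of the finitely many translates of $I$ under
$\Aut(\fg)$ is an ideal of finite codimension, and so are its powers,
as $U(\fg)$ is noetherian. Put $W := U(\fg)/(I')^{\dim(V)}$. Then
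$\Aut(\fg)$ acts algebraically on $W$, and the map $\fg \to W$
integrates to an equivariant homomorphism $G \to W^{\times}$. It is
injective, since $V$ is a $W$-module.
\end{proof}

Let $E$ be a connected complex Lie subgroup, not necessarily closed, of
an algebraic group. By a theorem of Chevalley (see
\cite[7.8, 7.9]{Bor}), we have
\begin{equation}\label{eqn:chev}
[\overline{E},\overline{E}] = [E,E].
\end{equation}
In particular, $E$ is normal in $\overline{E}$, with abelian quotient.

\begin{lemma}\label{lem:rigid}
Let $E$ be as above, and let $L$ be a connected algebraic subgroup of
the same algebraic group. If $L$ normalizes $\Lie(E)$, then
$[L,\overline{E}] \subset E$.
\end{lemma}

\begin{proof}
The group $L$ normalizes $E$ and $\overline{E}$. By (\ref{eqn:chev}),
the quotient $\overline{E}/[E,E]$ is the product of an algebraic torus
$T$ and a vector group $U$. The image of $E$ in $U$ is a Zariski dense
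complex linear subspace, hence is the whole of $U$. Thus,
$\overline{E}/E$ is a quotient of $T$. But the connected group $L$ acts
trivially on $T$, by the rigidity of tori.
\end{proof}

We now turn to affine transformations. Let $X$ be a compact complex
variety, and $G$ a simply connected complex Lie group acting
holomorphically on $X$ with discrete kernel. We view $\fg$ as a space
of vector fields on $X$. Assume that $G$ has an open orbit $\Omega$.
The points where $\fg$ spans a space of dimension less than $\dim(X)$
form a proper analytic subset. Its complement is connected and is
a union of open orbits, so it equals $\Omega$. Choose $x \in \Omega$
with isotropy group $H$, and put
\[ \pi := \pi_0(H) \simeq \pi_1(\Omega), \qquad
N := \{ n \in \Aut(G) ~\vert~ n(H) = H \}. \]
By resolution of singularities, $\Omega$ is the complement of a normal
crossing divisor in a compact manifold. Hence $\pi$ is \emph{finitely
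generated}. Also, $N$ is a closed subgroup of $\Aut(G)$ for the
classical topology, and contains $\Int(H)$ as a normal subgroup.

The description of automorphisms in the next lemma is used in
\cite[\S 5.2]{Win} for parallelizable manifolds; a similar reduction to
the isotropy group is made in \cite[\S 3]{Bri} for projective almost
homogeneous varieties.

\begin{lemma}\label{lem:aff}
\begin{enumerate}
\item[{\rm (i)}] $\Aff(\Omega)$ is a Lie group acting continuously on
$\Omega$, and $\pi_0 \, \Aff(\Omega) \simeq N/N^0 \, \Int(H)$.
\item[{\rm (ii)}] Every $f \in \Bim(X)$ such that $f_*(\fg) = \fg$
restricts to an affine transformation of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By definition, $\Aff(\Omega)$ is the quotient of the Lie group
$G \rtimes N$ by the kernel of its action on $\Omega$. If $(a,n)$ lies
in this kernel, then $a \in H$, and $n' := \Int(a) \circ n$ satisfies
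$n'(g) H = gH$ for all $g \in G$. Then $n'(g)$ and $g$ act in the same
way on $\Omega$, so that $n' = \id$. Thus, the kernel consists of the
pairs $(h, \Int(h)^{-1})$, where $h \in H$. This gives the assertion.

(ii) The automorphism $f_*$ of $\fg$ integrates to some
$n \in \Aut(G)$. The equality of bimeromorphic maps
$f \circ g = n(g) \circ f$ holds for $g$ near the neutral element, and
hence for all $g \in G$. Now $f$ is holomorphic at some point of
$\Omega$, with value in $\Omega$; by the above equality, this holds at
every point of $\Omega$. Composing $f$ with an element of $G$, we may
assume that $f(x) = x$. Then $f(gH) = n(g)H$ and $n(H) \subset H$. The
same argument for $f^{-1}$ shows that $n \in N$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:aff}}
\label{sec:aff}

We keep the notation $X$, $G$, $\Omega$, $x$, $H$, $\pi$, $N$. Each
group acts on its cartesian powers by simultaneous conjugation. Apart
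from the finite generation of $\pi$, the compactness of $X$ is only
used in the following lemma.

\begin{lemma}\label{lem:fix}
Let $r \geq 1$ and let $\Sigma \subset G^r$ be compact. Consider the
elements of $H^r$ which are $G$-conjugate to an element of $\Sigma$.
Their images in $\pi^r$ lie in finitely many $\pi$-conjugacy classes.
\end{lemma}

\begin{proof}
The incidence variety
\[ \Phi := \{ (g_1,\ldots,g_r,y) \in G^r \times X ~\vert~
g_1 \cdot y = \cdots = g_r \cdot y = y \} \]
is a closed analytic subset of $G^r \times X$. Put
$\Phi' := \Phi \cap (G^r \times \Omega)$. Every point of $\Phi'$ may be
written as $(g \mathbf{h} g^{-1}, g \cdot x)$, where $g \in G$ and
$\mathbf{h} \in H^r$; it determines $\mathbf{h}$ up to conjugation by
$H$. So we obtain a map $\kappa$ from $\Phi'$ to the set of
$\pi$-conjugacy classes in $\pi^r$. This map is locally constant, since
$G \to \Omega$ has local sections.

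The complement of $\Phi'$ in $\Phi$ is analytic. Thus, the intersection
of $\Phi'$ with an irreducible component of $\Phi$ is empty or
connected, and $\kappa$ is constant on it. The irreducible components
of $\Phi$ form a locally finite family, so only finitely many of them
meet the compact set $\Sigma \times X$. Hence $\kappa$ takes finitely
many values on $\Phi' \cap (\Sigma \times X)$, as asserted.
\end{proof}

By Lemma \ref{lem:ado}, we may view $G$ and $\Aut(G)$ as subgroups of
the algebraic group $W^{\times} \rtimes \Aut(G)$, in which we take all
Zariski closures. Define
\[ K := (\overline{H})^0, \quad C := \overline{H^0}, \quad
D := [K,K], \quad M := [K,C]. \]
These are connected normal algebraic subgroups of $\overline{H}$,
stable under $N$. Since $\overline{H}$ normalizes $\fh := \Lie(H)$,
Lemma \ref{lem:rigid} and (\ref{eqn:chev}) yield
\begin{equation}\label{eqn:incl}
M \subset D \cap H^0, \qquad
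D \subset [\overline{G},\overline{G}] = [G,G].
\end{equation}
The identity map from the Lie subgroup $[G,G]$ of $G$ to the algebraic
group $[\overline{G},\overline{G}]$ is a bijective homomorphism of
connected Lie groups, hence a homeomorphism. Thus, \emph{every compact
subset of $D$ is compact in $G$}.

The subgroup $H_1 := H \cap K$ has finite index in $H$, contains $H^0$
and is Zariski dense in $K$. So $[H_1,H_1]$ is Zariski dense in $D$.

Let $\fd := \Lie(D/M)$. The actions of $N$ and of $\overline{H}$ on
$D/M$ yield representations
\[ \rho : N \longrightarrow \GL(\fd), \qquad
\sigma : \overline{H} \longrightarrow \GL(\fd), \]
such that $\rho(\Int(h)) = \sigma(h)$ for $h \in H$. The algebraic
group $B := \sigma(\overline{H})$ is the Zariski closure of
$\sigma(H)$. It is normalized by $\rho(N)$, and we have
\[ B^0 = \sigma(K), \qquad [B^0,B^0] = \sigma(D). \]

Next, consider the semi-simple group $S := K/(\Rad(K) \, C)$, possibly
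trivial, with Lie algebra $\fs$. Since $S$ is a quotient of $D/M$, the
natural homomorphism
\[ \lambda : N \longrightarrow \Aut(\fs) \]
factors through $\rho$. The group $\Gamma := \lambda(\Int(H))$ is
normal in $\lambda(N)$. As $H^0 \subset C$ acts trivially on $\fs$, we
have an exact sequence
\[ 1 \longrightarrow P \longrightarrow \pi \longrightarrow \Gamma
\longrightarrow 1, \]
which defines $P$. The image of $[H_1,H_1]$ in $\Aut(\fs)$ is Zariski
dense in $\Aut(\fs)^0$, so its centralizer in $\Aut(\fs)$ is trivial.
In particular, $\Gamma$ has trivial center. By noetherianity, we may
choose finitely many elements
\begin{equation}\label{eqn:tuple}
y_1, \ldots, y_r \in [H_1,H_1] \subset H \cap D
\end{equation}
whose images have trivial common centralizer in $\Aut(\fs)$.

We now introduce three normal subgroups of $N$:
\[ N_1 := \Ker(N \to \Aut(\pi)), \quad
N_2 := \rho^{-1}(B) \cap \lambda^{-1}(\Gamma), \quad
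N_3 := \rho^{-1}(B). \]
Denote by $\Delta$ the image of $[H_1,H_1]$ in $D/M$. The image of
$H^0$ in $K/M$ is central, by the definition of $M$. Hence $N_1$ fixes
the image of every commutator of elements of $H_1$, and so it fixes
$\Delta$ pointwise. By density, $\rho(N_1)$ is trivial. We thus have
a chain of normal subgroups
\begin{equation}\label{eqn:chain}
N^0 \, \Int(H) \subset N_1 \, \Int(H) \subset N_2 \subset N_3
\subset N,
\end{equation}
and we examine its four quotients in turn.

\begin{lemma}\label{lem:one}
$N_1/N^0$ is finitely generated and virtually abelian.
\end{lemma}

\begin{proof}
The subgroup $N_1$ of $\Aut(G)$ is defined by the analytic conditions
that $n(\fh) = \fh$ and $h^{-1} n(h) \in H^0$ for all $h \in H$. So it
is a closed complex subgroup of $\GL(\fg)$, with neutral component
$N^0$.

Let $L := (\overline{N_1})^0$. This group normalizes $\fh$, and hence
acts trivially on the abelian group $C/H^0$ by Lemma \ref{lem:rigid}.
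Fix $h \in H$. The condition $h^{-1} n(h) \in C$ is Zariski closed and
holds on $N_1$; thus, it holds on $L$. In view of the identity
\[ h^{-1} \, n n'(h) = h^{-1} n(h) \cdot n(h^{-1} n'(h)), \]
the resulting map $L \to C/H^0$ is a homomorphism. So it is trivial on
$[L,L]$. As $h$ is arbitrary, we obtain $[L,L] \subset N_1$, and then
$[L,L] \subset N^0$ by connectedness. Since $N_1 \cap L$ has finite
index in $N_1$, the group $N_1/N^0$ is virtually abelian. It is
finitely generated by Lemma \ref{lem:solv}.
\end{proof}

The treatment of the second quotient follows that of lattices in
\cite{Gol}.

\begin{lemma}\label{lem:two}
$P$ is virtually polycyclic, and $N_2/N_1 \, \Int(H)$ is polylinear.
\end{lemma}

\begin{proof}
The preimage $E$ of $P$ in $H$ is a closed complex subgroup of $G$,
with $\pi_0(E) = P$. The image of $E \cap K$ in $S$ is central, hence
finite. So $E \cap \Rad(K) \, C$ has finite index in $E$. Moreover,
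$\Rad(K) \, C/H^0$ is solvable, since $C/H^0$ is abelian. Thus, $P$ is
virtually solvable, and the first assertion follows from Lemma
\ref{lem:solv}.

Let $\cA$ be the group of automorphisms of $\pi$ which stabilize $P$
and act trivially on $\Gamma$. Since $\Gamma$ has trivial center, the
image of $\cA$ in $\Out(\pi)$ is $\cA/\Int(P)$. The group
$N_2/N_1 \, \Int(H)$ embeds into $\Out(\pi)$, and its image lies in
$\cA/\Int(P)$ because $\lambda(N_2) = \Gamma$. So it is enough to show
that $\cA/\Int(P)$ is polylinear.

Consider the restriction map $\cA/\Int(P) \to \Out(P)$. By a theorem of
Wehrfritz \cite{Weh}, the outer automorphism group of a virtually
polycyclic group embeds into some $\GL_m(\bZ)$. The kernel of the
restriction map is a quotient of the group $\cA'$ of those
$\alpha \in \cA$ which fix $P$ pointwise. For such an $\alpha$ and any
$\gamma \in \pi$, the element $\alpha(\gamma) \gamma^{-1}$ lies in the
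center of $P$. Evaluating at finitely many generators of $\pi$, we
embed $\cA'$ into a finite power of this center. Hence $\cA'$ is
a finitely generated abelian group.
\end{proof}

\begin{lemma}\label{lem:three}
$N_3/N_2$ has a subgroup of finite index which is finitely generated,
with finite commutator subgroup.
\end{lemma}

\begin{proof}
The subgroup $N' := \rho^{-1}(B^0)$ has finite index in $N_3$, and
$\rho$ induces a homomorphism
\[ \theta : N' \longrightarrow B^0/[B^0,B^0] = \sigma(K)/\sigma(D). \]
We claim that for any relatively compact subset $U$ of the right-hand
side, \emph{the image of $\theta^{-1}(U)$ in $N_3/N_2$ is finite}.

Choose a compact subset $K' \subset K$ whose image contains $U$. With
the notation (\ref{eqn:tuple}), the set
\[ \Sigma := \{ (c y_1 c^{-1}, \ldots, c y_r c^{-1}) ~\vert~
c \in K' \} \]
is compact in $D^r$, and hence in $G^r$. Let $n \in \theta^{-1}(U)$.
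Then $\rho(n) = \sigma(dc)$ for some $d \in D$ and $c \in K'$. The
automorphisms $n$ and $\Int(dc)$ of the connected group $D/M$ have the
same differential, so they are equal. By (\ref{eqn:incl}), it follows
that
\[ h_i := d \, (c y_i c^{-1}) \, d^{-1} \in n(y_i) \, M
\subset n(y_i) \, H^0 \qquad (i = 1, \ldots, r). \]
Thus, $(h_1,\ldots,h_r)$ lies in $H^r$, and has the same image in
$\pi^r$ as $(n(y_1), \ldots, n(y_r))$. It is also $G$-conjugate to an
element of $\Sigma$, since $d \in G$ by (\ref{eqn:incl}) again. Now
Lemma \ref{lem:fix} shows that these images lie in finitely many
$\pi$-conjugacy classes, as $n$ runs over $\theta^{-1}(U)$. If $n$ and
$n'$ yield the same class, then there exists $\gamma \in \Gamma$ such
that $\lambda(n')^{-1} \, \gamma \, \lambda(n)$ centralizes the images
of $y_1,\ldots,y_r$ in $\Aut(\fs)$. So
$\lambda(n') = \gamma \, \lambda(n)$, that is, $n' \in N_2 \, n$. This
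proves the claim.

Let $\Theta$ be the closure of $\theta(N')$ for the classical topology.
As a closed subgroup of a connected abelian Lie group, $\Theta$ is
generated by a relatively compact open neighborhood $U \subset \Theta$
of its neutral element. The subgroup generated by $\theta(N') \cap U$
is both open and dense in $\theta(N')$, so it equals $\theta(N')$.
Hence $N'$ is generated by $\theta^{-1}(U)$. Moreover,
$[N',N'] \subset \Ker(\theta) \subset \theta^{-1}(U)$. By the claim,
the image of $N'$ in $N_3/N_2$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:four}
$N/N_3$ embeds into $\GL_m(k)$ for some $m$ and some finitely generated
subfield $k \subset \bC$.
\end{lemma}

\begin{proof}
The group $H_1/H^0$ has finite index in $\pi$, so it is generated by
the images of finitely many elements $z_1, \ldots, z_s \in H_1$. Embed
$K/M$ into a general linear group, and let $k$ be the field generated
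by the matrix entries of the images of the $z_j$. Since the image of
$H^0$ in $K/M$ is central, $\Delta$ is the commutator subgroup of the
group generated by these matrices. So $\Delta$ consists of $k$-rational
points, and its Zariski closure $D/M$ is defined over $k$. This equips
$\fd$ with a $k$-structure.

Every $n \in N$ stabilizes $\Delta$. Hence the graph of its action on
$D/M$ has a Zariski dense set of $k$-rational points, and is defined
over $k$. Passing to Lie algebras, we see that $\rho(n)$ is
$k$-rational. Therefore, $A := \overline{\rho(N)}$ and its normal
subgroup $B = \overline{\rho(\Int(H))}$ are defined over $k$. The
quotient $A/B$ is then a linear algebraic group over $k$ (see
\cite[6.8]{Bor}), and $N/N_3$ embeds into $(A/B)(k)$.
\end{proof}

By Lemmas \ref{lem:one}--\ref{lem:four}, all quotients in the chain
(\ref{eqn:chain}) are polylinear. Together with Lemmas \ref{lem:aff}
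(i) and \ref{lem:poly} (i), this proves Theorem \ref{thm:aff}.

To deduce Theorem \ref{thm:main}, take for $G$ the universal cover of
$\Aut^0(X)$. By Theorem \ref{thm:aff} and Lemma \ref{lem:poly} (ii),
the group $\Aff(\Omega)$ is T-Jordan and satisfies the Tits
alternative; both properties pass to subgroups. Since $\Aut(X)$
normalizes $\fg$, it embeds into $\Aff(\Omega)$ by Lemma \ref{lem:aff}
(ii). Assume now that every meromorphic function on $X$ is constant.
Choose elements of $\fg$ which form a basis of the tangent space at
$x$. Every meromorphic vector field is a combination of them with
meromorphic, hence constant, coefficients. So $\fg$ is the space of all
meromorphic vector fields, and is stable under $\Bim(X)$. Thus,
$\Bim(X)$ embeds into $\Aff(\Omega)$ as well. This completes the proof.

\begin{remark}\label{rem:aff}
(i) The existence of an equivariant compactification is essential in
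Theorem \ref{thm:aff}. By the linear version of the Rips construction
in \cite[\S 10]{HW}, every finitely presented group is of the form
$H'/H$, where $H'$ is a subgroup of some $\SL_m(\bZ)$ and $H$ is
a finitely generated normal subgroup. Then $H'/H$ acts faithfully on
$\SL_m(\bC)/H$ by right translations, and these are affine.

\smallskip \noindent
(ii) Let $G$ be the universal cover of $\Aut^0(X)$. Assume that $X$ is
smooth, and that $X \setminus \Omega$ is empty or has codimension at
least $2$. Then the vector fields on $\Omega$ extend to $X$, so that
$\Aff(\Omega)^0 = \Aut^0(X)$. Hence $\pi_0 \, \Aut(X)$ embeds into
$\pi_0 \, \Aff(\Omega)$, and is polylinear.

\smallskip \noindent
(iii) Assume that $G$ is semi-simple, and that $H$ is discrete and
Zariski dense. Apply Lemma \ref{lem:fix} to the set $\Sigma$ consisting
of one generating tuple of $H$. As the centralizer of $H$ in $G$ is
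finite, we find that $H$ has finite index in its normalizer. For
example, if $H \subset \SL_2(\bC)$ is the fiber group of a closed
hyperbolic $3$-manifold fibering over the circle, then $\SL_2(\bC)/H$
has no equivariant compactification, smooth or singular.
\end{remark}

\section{Proof of Theorem \ref{thm:sub}}
\label{sec:sub}

We will use a topological form of the classical computation of
commutators in theta groups. Arguments of this kind were applied to the
Jordan property by Mundet i Riera in \cite{MiR17}.

\begin{lemma}\label{lem:theta}
Let $\cL$ be a topological complex line bundle on a compact real torus
$T$. There is an integer $b \geq 1$, depending only on the isomorphism
class of $\cL$, with the following property: if a finite group $F$ acts
on $\cL$ by bundle automorphisms which cover translations of $T$, then
$[F,F]$ acts via multiplication by $b$th roots of unity.
\end{lemma}

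\begin{proof}
Write $T = V/\Lambda$, where $\Lambda$ is a lattice in a real vector
space $V$. Fix a trivialization $V \times \bC$ of the pull-back of
$\cL$ to $V$. Consider the maps
\[ V \times \bC \longrightarrow V \times \bC, \qquad
(v,w) \longmapsto (v + a, w + \varphi(v)), \]
where $a \in V$ and $\varphi : V \to \bC$ is continuous, such that
$(v,z) \mapsto (v + a, e^{2 \pi i \varphi(v)} z)$ lifts the action of
an element of $F$. They form a group $\cG$. Its image in $V$ is
a lattice $\Lambda'$, containing $\Lambda$ with finite index. If
$a = 0$, then $e^{2 \pi i \varphi}$ takes its values in the roots of
unity of order dividing $\vert F \vert$, and so $\varphi$ is constant.
Hence $\cG$ is a central extension of $\Lambda'$ by a subgroup of
$\bC$. Its commutator is an alternating biadditive map
\[ \omega : \Lambda' \times \Lambda' \longrightarrow \bC, \]
and the commutators of $F$ act on $\cL$ by the scalars
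$e^{2 \pi i \omega(a,a')}$, where $a, a' \in \Lambda'$.

The restriction of $\omega$ to $\Lambda \times \Lambda$ is determined
by the deck transformations of $V \times \bC \to \cL$, so it does not
depend on $F$. The commutator of a deck transformation with a lift of
an element of $F$ is a deck transformation which acts trivially on $V$;
hence it is the identity. Thus,
$\omega(\Lambda, \Lambda') \subset \bZ$. Let $b$ be the order of the
torsion subgroup of the cokernel of
\[ \Lambda \longrightarrow \Hom(\Lambda,\bZ), \qquad
l \longmapsto \omega(l, -). \]
For $a \in \Lambda'$, the class of $\omega(a,-)$ in this cokernel is
torsion. So there exists $l \in \Lambda$ such that
$b \, \omega(a,-) = \omega(l,-)$ on $\Lambda$, and hence on $\Lambda'$.
It follows that $b \, \omega(\Lambda',\Lambda') \subset \bZ$.
\end{proof}

Let $Y$ and $Z$ be as in Theorem \ref{thm:sub}. Denote by $X$ the
normalization of $Z$, and by $E$ the pull-back to $X$ of the tangent
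bundle of $Y$; its rank is $m := \dim(Y)$. The group $\Aut(Y,Z)$ acts
compatibly on $X$ and on $E$. Let $G$ be the universal cover of
$\Aut^0(X)$, with open orbit $\Omega = G \cdot x$. As in Section
\ref{sec:aff}, we view $\Aut(X)$ as a subgroup of $\Aff(\Omega)$.

Let $F \subset \Aut(Y,Z)$ be a torsion subgroup, and $F_0$ the kernel
of its action on $X$. An automorphism of finite order of $Y$ is
linearizable at each of its fixed points. As $Y$ is connected, it
follows that $F_0$ acts faithfully on the fiber $E_x$. So $F_0$ is
locally finite, by Schur's theorem. The torsion group $F/F_0$ is
virtually abelian by Theorem \ref{thm:main}, and hence locally finite
too. Thus, $F$ is locally finite.

Suppose that every finite subgroup $F'$ of $F$ has an abelian subgroup
of index at most $J$. As $F'$ varies, the sets of such subgroups form
an inverse system of non-empty finite sets, under intersection. Any
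element of the inverse limit yields an abelian subgroup of $F$ of index
at most $J$. Therefore, we may assume that $F$ is \emph{finite}. In
what follows, ``bounded'' means bounded in terms of $(Y,Z)$ only.

Fix a maximal compact subgroup of $\Aff(\Omega)^0$, and a maximal torus
$T$ of this subgroup. By Theorems \ref{thm:main} and \ref{thm:aff},
after replacing $F$ with a subgroup of bounded index, $F/F_0$ is an
abelian subgroup of $\Aff(\Omega)^0$. It is then conjugate to
a subgroup of our maximal compact subgroup. By \cite{BS}, every finite
abelian subgroup of a compact connected Lie group normalizes a maximal
torus. Since the Weyl group is finite, we may pass again to a subgroup
of bounded index and assume that
\[ F/F_0 \subset a T a^{-1} \quad \text{for some }
a \in \Aff(\Omega)^0. \]
Then the map
\[ \psi_a : T \longrightarrow \Omega, \qquad
t \longmapsto a t \cdot x \]
is equivariant for an action of $F$ on $T$ by translations. Its
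homotopy class does not depend on $a$.

As $X$ is compact, the endomorphism algebra of the holomorphic vector
bundle $E$ is finite-dimensional. Such an algebra has finitely many
conjugacy classes of idempotents. So the holomorphic direct summands
$E'$ of $E$ fall into finitely many isomorphism classes, and the same
holds for the topological line bundles $\psi_a^*(\det E')$. Choose an
integer $b$ which satisfies the conclusion of Lemma \ref{lem:theta} for
all of them; it does not depend on $F$.

By Jordan's theorem, $F_0 \subset \GL(E_x)$ has an abelian subgroup of
bounded index. A finite group with an abelian subgroup of index $j$ has
a characteristic abelian subgroup of index at most $j^2$ (see
\cite[Thm.~1.41]{Isa}). Thus, $F_0$ has an abelian subgroup $A$ of
bounded index which is normal in $F$. Let
\[ E = \bigoplus_{\chi} E_{\chi} \]
be the decomposition into the non-zero eigenbundles of $A$. These are
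permuted by $F$. We replace $F$ with the kernel of this permutation
action, which contains $A$ and has index at most $m!$, and we replace
$F_0$ accordingly.

Now $F$ acts on each $\psi_a^*(\det E_{\chi})$, and $[F,F]$ acts there
via $b$th roots of unity. Hence every $u \in A \cap [F,F]$ satisfies
$\chi(u)^{b \, {\rm rk}(E_{\chi})} = 1$ for all $\chi$. Since $A$ acts
faithfully on $E$, we obtain
\[ \vert A \cap [F,F] \vert \leq (bm)^m. \]
As $[F,F] \subset F_0$, the order of $[F,F]$ is bounded. Moreover, $A$
can be generated by $m$ elements, $F_0/A$ has bounded order, and
$F/F_0$ can be generated by $\dim(T)$ elements. So $F$ has a generating
set of bounded size. The centralizer of each generator has index at
most $\vert [F,F] \vert$ in $F$. Therefore, the center of $F$ has
bounded index, and Theorem \ref{thm:sub} is proved.

\begin{remark}\label{rem:sub}
Let $Y$ be a compact connected complex manifold with no non-constant
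meromorphic function. Then $Y$ contains only finitely many irreducible
hypersurfaces (see \cite{Kra}), so the stabilizer of each of them has
finite index in $\Aut(Y)$. Thus, $\Aut(Y)$ is T-Jordan as soon as one
of these hypersurfaces has an almost homogeneous normalization.
\end{remark}

\begin{thebibliography}{MiR19}

\bibitem[Akh]{Akh}
D.~Akhiezer, \emph{Lie group actions in complex analysis},
Aspects of Math. E27, Vieweg, 1995.

\bibitem[Bor]{Bor}
A.~Borel, \emph{Linear algebraic groups}, second edition,
Grad. Texts in Math. 126, Springer, 1991.

\bibitem[BS]{BS}
A.~Borel, J.-P.~Serre, \emph{Sur certains sous-groupes des groupes de
Lie compacts}, Comment. Math. Helv. 27 (1953), 128--139.

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitre I},
Hermann, 1971.

\bibitem[Bri]{Bri}
M.~Brion, \emph{Automorphism groups of almost homogeneous varieties},
arXiv preprint, 2018.

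\bibitem[CPS]{CPS}
B.~Csik\'os, L.~Pyber, E.~Szab\'o, \emph{Diffeomorphism groups of
compact $4$-manifolds are not always Jordan}, arXiv:1411.7524.

\bibitem[Gol]{Gol}
A.~Golota, \emph{Finite groups acting on compact complex parallelizable
manifolds}, arXiv:2302.13513.

\bibitem[Gui]{Gui}
A.~Guillot, \emph{Sur les \'equations d'Halphen et les actions de
$\SL_2(\bC)$}, Publ. Math. IH\'ES 105 (2007), 221--294.

\bibitem[HW]{HW}
F.~Haglund, D.~Wise, \emph{Special cube complexes},
Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[HN]{HN}
K.~H.~Hofmann, K.-H.~Neeb, \emph{Solvable subgroups of locally compact
groups}, preprint 2536, TU Darmstadt, 2008.

\bibitem[Isa]{Isa}
I.~M.~Isaacs, \emph{Finite group theory},
Grad. Stud. Math. 92, Amer. Math. Soc., 2008.

\bibitem[Jia]{Jia}
J.~Jia, \emph{Automorphism groups of compact complex surfaces: T-Jordan
property, Tits alternative and solvability}, arXiv:2208.07336.

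\bibitem[Kim]{Kim}
J.~H.~Kim, \emph{Jordan property and automorphism groups of normal
compact K\"ahler varieties}, Commun. Contemp. Math. 20 (2018), 1750024.

\bibitem[Kra]{Kra}
V.~A.~Krasnov, \emph{Compact complex manifolds without meromorphic
functions}, Mat. Zametki 17 (1975), 119--122.

\bibitem[Lee]{Lee}
D.~H.~Lee, \emph{On torsion subgroups of Lie groups},
Proc. Amer. Math. Soc. 55 (1976), 424--426.

\bibitem[LMZ]{LMZ}
Y.~Luo, S.~Meng, D.-Q.~Zhang, \emph{Jordan property for automorphism
groups of compact varieties}, arXiv:2502.16956.

\bibitem[MPZ]{MPZ}
S.~Meng, F.~Perroni, D.-Q.~Zhang, \emph{Jordan property for
automorphism groups of compact spaces in Fujiki's class $\mathcal{C}$},
J. Topol. 15 (2022), 806--814.

\bibitem[MZ]{MZ}
S.~Meng, D.-Q.~Zhang, \emph{Jordan property for non-linear algebraic
groups and projective varieties}, Amer. J. Math. 140 (2018),
1133--1145.

\bibitem[MiR17]{MiR17}
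I.~Mundet i Riera, \emph{Finite groups acting symplectically on
$T^2 \times S^2$}, Trans. Amer. Math. Soc. 369 (2017), 4457--4483.

\bibitem[MiR19]{MiR19}
I.~Mundet i Riera, \emph{Finite group actions on homology spheres and
manifolds with nonzero Euler characteristic}, J. Topol. 12 (2019),
744--758.

\bibitem[Pop]{Pop}
V.~L.~Popov, \emph{The Jordan property for Lie groups and automorphism
groups of complex spaces}, Math. Notes 103 (2018), 811--819.

\bibitem[PS]{PS}
Yu.~Prokhorov, C.~Shramov, \emph{Automorphism groups of compact complex
surfaces}, Int. Math. Res. Not. (2021), no.~14, 10490--10520.

\bibitem[Sav]{Sav}
A.~Savelyeva, \emph{Automorphisms of Hopf manifolds},
arXiv preprint, 2020.

\bibitem[Ser]{Ser}
J.-P.~Serre, \emph{Bounds for the orders of the finite subgroups of
$G(k)$}, in: Group representation theory, EPFL Press, 2007, 405--450.

\bibitem[Tits]{Tits}
J.~Tits, \emph{Free subgroups in linear groups},
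J. Algebra 20 (1972), 250--270.

\bibitem[Weh]{Weh}
B.~A.~F.~Wehrfritz, \emph{Two remarks on polycyclic groups},
Bull. London Math. Soc. 26 (1994), 543--548.

\bibitem[Win]{Win}
J.~Winkelmann, \emph{Complex analytic geometry of complex
parallelizable manifolds}, M\'em. Soc. Math. Fr. 72--73, 1998.

\end{thebibliography}

\end{document}
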